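\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ass}[thm]{Assumption}

\DeclareMathOperator{\DIV}{div}
\newcommand{\BLV}{\mathrm{BL}^*_V}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\KSD}{\mathrm{KSD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ri}{\rho_{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[The sharp stability time for Stein gradient descent]{The sharp stability time for the Stein gradient descent method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein gradient descent method approximates a target distribution by a deterministic particle system. Carrillo and Skrzeczkowski showed that a configuration at distance $\eps$ from the target stays within distance $O(\eps t)$ up to times $t\approx\eps^{-1/2}$. For $C^4$ kernels we prove the bound $O(\eps\sqrt t)$ up to times $t\approx\eps^{-1}$, and we remove the restriction to potentials of at most quadratic growth. Examples show that neither exponent can be improved in this generality. For particular particle systems we obtain more. With a smooth kernel, the dynamics reduces the kernel Stein discrepancy of $N$ independent samples of the target from $N^{-1/2}$ to $N^{-1+\delta}$, without averaging in time. On the line, particles placed at the quantiles stay close to the target up to times $N^{2-\delta}$. The proofs rest on an entropy identity for a density that is carried passively by the flow of the particles.
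\end{abstract}

\maketitle

\section{Introduction}

The Stein gradient descent method of Liu and Wang \cite{LW} samples a probability density $\ri=e^{-V}/Z$ on $\R^d$ without evaluating the constant $Z$. In continuous time, one fixes a positive-definite kernel $K$ and moves $N$ particles according to
\begin{equation}\label{eq:ODE}
\dot x_i=-\frac1N\sum_{j=1}^N\big(\nabla K(x_i-x_j)+K(x_i-x_j)\nabla V(x_j)\big).
\end{equation}
The empirical measure $\rho^N_t=\frac1N\sum_i\delta_{x_i(t)}$ is a solution of
\begin{equation}\label{eq:PDE}
\partial_t\rho_t+\DIV(\rho_t\,v[\rho_t])=0,\qquad v[\mu]:=-\nabla K\ast\mu-K\ast(\mu\nabla V).
\end{equation}
The norm of the velocity in the reproducing kernel Hilbert space $\HH$ of $K$ is the kernel Stein discrepancy, $\KSD(\rho):=\|v[\rho]\|_{\HH}$. Along solutions with a density, the Kullback--Leibler divergence $\KL(\rho_t|\ri)=\int\log\frac{\diff\rho_t}{\diff\ri}\diff\rho_t$ decreases at the rate $\KSD(\rho_t)^2$. For particles this divergence is infinite, and the mean-field estimate of Lu, Lu and Nolen \cite{LLN} is informative only for $t\lesssim\log\log N$.

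Carrillo and Skrzeczkowski \cite{CS} reached algebraic times near the equilibrium. They measure the initial error in a weighted bounded Lipschitz norm, recalled in Section~\ref{sec:setting},
\[
\eps:=\|\rho_0-\ri\|_{\BLV}.
\]
Adapting the duality method of Caglioti and Rousset \cite{CR}, they proved that
\begin{equation}\label{eq:CS}
\|\rho_t-\ri\|_{\BLV}\le\frac{C(1+t)\,\eps}{1-Ct(1+t)\,\eps}
\end{equation}
while the denominator is positive, that is, for $t\lesssim\eps^{-1/2}$. Their hypotheses require $V$ to grow at most quadratically. The purpose of this paper is to find the best exponents in an estimate of this kind.

\subsection{Main results}
Our first theorem holds for all measure solutions, in particular for every particle configuration.

\begin{thm}[stability estimate]\label{thm:main}
Let Assumption \ref{ass:gen} hold. There are $C,c>0$, depending only on $K$ and $V$, such that every measure solution to \eqref{eq:PDE} has the following properties.
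\begin{enumerate}
\item[(i)] If $K\in C^4(\R^d)$, then
\begin{equation}\label{eq:main}
\|\rho_t-\ri\|_{\BLV}\le C\sqrt{1+t}\;\eps\qquad\text{whenever }\ t\,\eps\le c.
\end{equation}
\item[(ii)] Without this extra regularity, $\|\rho_t-\ri\|_{\BLV}\le C(1+t)\,\eps$ whenever $t\sqrt{1+t}\,\eps\le c$.
\end{enumerate}
\end{thm}

Assumption \ref{ass:gen} is weaker than the hypotheses under which \eqref{eq:CS} was proved. It allows any polynomial growth of $V$, and asks for neither a sign nor decay of $K$. Part (ii) is included to show that the time scale improves, to $\eps^{-2/3}$, even for the least regular kernels admitted in \cite{CS}.

At the end of the time interval in \eqref{eq:main} the error is still $O(\sqrt\eps)$. The next theorem shows that, a logarithmic factor later, it may exceed every power of $\eps$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{thm}[optimality of the time scale]\label{thm:time}
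Let $d\ge3$ and $V(x)=\langle x\rangle+\sin\langle x\rangle$. There exist an even, positive, strictly positive-definite kernel $K\in C_b^\infty(\R^d)$, measure solutions $\rho^j$ and times $T_j$ such that $\eps_j:=\|\rho^j_0-\ri\|_{\BLV}\to0$ and
\[
T_j\le\eps_j^{-1}|\log\eps_j|^4,\qquad\|\rho^j_{T_j}-\ri\|_{\BLV}\ge\eps_j^{1/j}.
\]
\end{thm}

\begin{thm}[optimality of the growth]\label{thm:growth}
Let $d=1$, $V(x)=x^2/2$, $K(x)=4\sin^2(x/2)/x^2$ and $0\le\alpha<1/2$. There is no constant $C$ with the following property: for each $t\ge 0$, the bound $\|\rho_t-\ri\|_{\BLV}\le C(1+t)^\alpha\eps$ holds for all measure solutions for which $\eps$ is small enough, depending on $t$.
\end{thm}

Both examples satisfy the hypotheses of Theorem \ref{thm:main}(i) and those of \eqref{eq:CS}.

Theorem \ref{thm:main} describes the worst data of a given size, and typical particle configurations behave better. It was asked in \cite{CS} whether the flow can be shown to improve on its initial error. For independent samples of $\ri$ this is so, if the error is measured by the discrepancy. Initially one has $\mathbb E\,\KSD(\rho_0^N)^2=N^{-1}\int(K(0)|\nabla V|^2-\Delta K(0))\diff\ri$.

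\begin{thm}[independent particles]\label{thm:iid}
Let Assumptions \ref{ass:gen} and \ref{ass:iid} hold, let $\delta\in(0,1)$, and let $x_1(0),\dots,x_N(0)$ be independent with law $\ri$. There is $C=C(K,V,\delta)$ such that, with probability tending to one as $N\to\infty$, for all $0\le t\le N^{1-\delta}$,
\[
\|\rho^N_t-\ri\|_{\BLV}\le C\|\rho^N_0-\ri\|_{\BLV}+N^{-(1-\delta)/2},\qquad
\KSD(\rho_t^N)^2\le\frac{N^{\delta}}{N(1+t)}.
\]
In particular, $\KSD(\rho^N_t)\le N^{-1+\delta}$ at time $t=N^{1-\delta}$.
\end{thm}

On the line the particles keep their order, and we can go well beyond $t\approx N$.

\begin{thm}[particles on the line]\label{thm:line}
Let Assumptions \ref{ass:gen} and \ref{ass:line} hold. For $N\ge2$ and any $x_1(0)<\dots<x_N(0)$, put
\[
R=\log N+\max_i|x_i(0)|,\qquad
H_0=-\frac1{N-1}\sum_{i=1}^{N-1}\log\Big((N-1)\int_{x_i(0)}^{x_{i+1}(0)}\ri\diff x\Big).
\]
There are $C,A$, depending only on $K$ and $V$, such that for all $t>0$
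\begin{gather*}
\|\rho_t^N-\ri\|_{\BLV}\le CR^A\Big(\sqrt{H_0}+\frac{\sqrt{1+t}}N\Big),\\
\frac1t\int_0^t\KSD(\rho^N_s)^2\diff s\le\frac{2H_0}t+\frac{CR^A}{N^2}.
\end{gather*}
\end{thm}

If $x_i(0)$ is the quantile of $\ri$ of order $(i-\frac12)/N$, then $H_0=\log\frac N{N-1}$ and $R\le C\log N$. The error then tends to zero uniformly for $t\le N^{2-\delta}$, whereas \eqref{eq:CS} stops at $t\approx\sqrt N$. The second bound is useful also for data far from $\ri$.

In place of duality, we let the velocity of the solution transport an auxiliary density. Its entropy remains finite even when $\rho_t$ is atomic, and it obeys an exact balance.

\begin{thm}[entropy identity]\label{thm:ent}
Let Assumption \ref{ass:gen} hold, let $\rho_t$ be a measure solution, and let $X_t$ be the flow of $v_t:=v[\rho_t]$. Given a probability measure $\sigma_0$ with $\KL(\sigma_0|\ri)<\infty$, let $\sigma_t=X_t^\#\sigma_0$ be its push-forward and put $H(t)=\KL(\sigma_t|\ri)$. Then
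\begin{equation}\label{eq:ent1}
H(t)=H(0)-\int_0^t\langle v[\sigma_s],v_s\rangle_{\HH}\diff s,
\end{equation}
or equivalently
\begin{equation}\label{eq:ent2}
2H(t)+\int_0^t\big(\|v_s\|_\HH^2+\|v[\sigma_s]\|_\HH^2\big)\diff s=2H(0)+\int_0^t\|v[\rho_s-\sigma_s]\|_\HH^2\diff s.
\end{equation}
\end{thm}

Take $\sigma_0=\ri$. The difference $\rho_t-\sigma_t$ is merely transported, so it stays of size $\eps$ as long as the flow has bounded distortion. By \eqref{eq:ent2}, the velocity is then of size $\eps$ on average, which keeps the distortion bounded for a time $\eps^{-1}$. Theorem \ref{thm:time} exploits what can happen afterwards. A few distant atoms stir the bulk at a speed of about $\eps$, and the stirring unwinds a very fine oscillation hidden in the initial datum. This is the Orr mechanism of fluid dynamics \cite{Orr}, accelerated by a Smale horseshoe \cite{Smale}.

We now compare these results with earlier work. Formula \eqref{eq:ent1} is the first variation formula of \cite{LW}, integrated along the flow. Transporting a continuous law by a field generated by other particles appears in the algorithms of Han and Liu \cite{HL} and of Das and Nagaraj \cite{DN}; the latter estimate the entropy of this law for a randomized variant of the method. What we add is a deterministic comparison between this law and the measure that drives it.

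The first finite-particle rate is due to Shi and Mackey \cite{SM}. The result closest to Theorems \ref{thm:iid} and \ref{thm:line} is that of Banerjee, Balasubramanian and Ghosal \cite[Theorem~1]{BBG}, who use the entropy of the joint law of randomly initialized particles. They bound the expected time average of $\KSD^2$ by $C(t^{-1}+N^{-1})$. For independent samples of $\ri$ they also bound the entropy per particle by $Ct/N$, which gives stability for $t\ll N$ with an error growing in time. In the settings of Theorems \ref{thm:iid} and \ref{thm:line}, we lower the level $N^{-1}$ for $\KSD^2$ to almost $N^{-2}$. On the other hand, \cite{BBG} covers initial laws far from $\ri$ in every dimension, and we do not.

The recent uniform-in-time estimates concern time averages or finite-rank kernels \cite{BBK,LGBP}, kernels built from the Langevin generator of the target \cite{TH}, or dynamics with added noise \cite{BK}. The convergence rates in \cite{CSW,CCCF} concern solutions with a density. We know of no earlier improvement of \eqref{eq:CS} for general measure data. The kernel in Theorem \ref{thm:time} is built for the purpose, and we do not decide whether the time $\eps^{-1}$ is optimal for $d\le2$, or for a given kernel such as the Gaussian.

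Sections \ref{sec:setting} and \ref{sec:ass} contain the setting and the assumptions. Theorems \ref{thm:ent} and \ref{thm:main} are proved in Section \ref{sec:ent}, Theorems \ref{thm:time} and \ref{thm:growth} in Sections \ref{sec:time} and \ref{sec:growth}, and Theorems \ref{thm:iid} and \ref{thm:line} in Section \ref{sec:part}. Two classical constructions are placed in the appendices.

\section{Weighted norms and measure solutions}\label{sec:setting}

\subsection{Norms on measures}
Throughout, $w:=1+V$. The norm used in \cite{CS} is
\[
\|\mu\|_{\BLV}=\sup\Big\{\int\varphi\,w\diff\mu:\ \|\varphi\|_{L^\infty}\le1,\ \mathrm{Lip}(\varphi)\le1\Big\}.
\]
For integers $k\ge0$ and signed measures with $\int w\diff|\mu|<\infty$, we also set
\[
\|\mu\|_k=\sup\Big\{\int\psi\diff\mu:\ \psi\in C^k(\R^d),\ |\nabla^i\psi|\le w\text{ for }0\le i\le k\Big\}.
\]
These norms decrease with $k$, and $\|\mu\|_0=\int w\diff|\mu|$. We shall always have $|\nabla w|\le Cw$, so that
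\begin{equation}\label{eq:w}
w(y)\le e^{C|x-y|}w(x).
\end{equation}
Writing $\psi=\varphi w$ and mollifying, one sees that $\|\cdot\|_1$ and $\|\cdot\|_{\BLV}$ are equivalent.

The weighted Pinsker inequality of Bolley and Villani \cite[Theorem 2.1]{BV} states that, for probability measures $\sigma,\rho$ with $H=\KL(\sigma|\rho)$ and a measurable $\varphi\ge0$,
\[
\int\varphi\diff|\sigma-\rho|\le\Big(\frac32+\log\int e^{2\varphi}\diff\rho\Big)\Big(\sqrt H+\frac H2\Big).
\]
When $e^{-V/2}$ is integrable, the choice $\varphi=w/4$ gives
\begin{equation}\label{eq:pinsker}
\|\sigma-\ri\|_0\le C\big(\sqrt H+H\big),\qquad H=\KL(\sigma|\ri).
\end{equation}

\subsection{Vector fields and solutions}
We denote by $\HH$ the Hilbert space of vector fields whose components lie in the reproducing kernel Hilbert space of $K(x-y)$. If $K\in C^{2l}$, then derivatives of order at most $l$ are reproduced by the corresponding derivatives of the kernel, and
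\begin{equation}\label{eq:embed}
\|\phi\|_{C^l_b}\le C\|\phi\|_\HH,
\end{equation}
where $C$ depends only on $d$, $l$ and $\|K\|_{C^{2l}_b}$; see \cite[Lemma 4.34 and Corollary 4.36]{SC}. The Stein operator is
\[
\A\phi=\DIV\phi-\nabla V\cdot\phi=\ri^{-1}\DIV(\ri\phi).
\]

\begin{Def}[measure solution]
A measure solution is a narrowly continuous family $(\rho_t)_{t\ge0}$ of probability measures such that $\|\rho_t\|_0$ is locally bounded in time and \eqref{eq:PDE} holds in the sense of distributions.
\end{Def}

\section{Assumptions on $K$ and $V$}\label{sec:ass}

\begin{Ass}\label{ass:gen}
In all our results:
\begin{itemize}
\item $K\in W^{3,\infty}(\R^d)$ is even and positive-definite;
\item $V\ge0$ is smooth, $e^{-V/2}\in L^1(\R^d)$, and $|\nabla V|+|\nabla^2V|\le Cw$.
\end{itemize}
\end{Ass}

\begin{Ass}\label{ass:iid}
In Theorem \ref{thm:iid}, moreover:
\begin{itemize}
\item $K\in C^\infty(\R^d)$, and $|\nabla^iV|\le C_iw$ for every $i\ge1$;
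\item $V(x)\ge|x|^p/C-C$ for some $p>0$.
\end{itemize}
\end{Ass}

\begin{Ass}\label{ass:line}
In Theorem \ref{thm:line}, moreover, $d=1$ and:
\begin{itemize}
\item $K\in C^4(\R)$, $0<K(z)\le Ce^{-|z|/C}$ and $|K'(z)|\le C(1+|z|)K(z)$;
\item $|x|^{p-1}/C-C\le V'(x)\operatorname{sgn}x\le C(1+|x|^{p-1})$ for some $p>1$.
\end{itemize}
\end{Ass}

A Gaussian kernel together with $V=\langle x\rangle^p$, $p>1$, satisfies all of these conditions.

We call $k\ge0$ \emph{admissible} if $K\in C^{2k+2}$ and $|\nabla^iV|\le Cw$ for $1\le i\le k+1$. Under Assumption \ref{ass:gen}, $k=0$ is admissible, and so is $k=1$ when $K\in C^4$.

\begin{lem}\label{lem:v}
Let $\|\mu\|_0<\infty$ and let $k$ be admissible. Then $v[\mu]\in\HH$, $v[\ri]=0$, and for all $\phi\in\HH$
\[
\langle v[\mu],\phi\rangle_\HH=\int\A\phi\diff\mu,\qquad
\|v[\mu]\|_\HH\le C\|\mu\|_k,\qquad\|v[\mu]\|_{C_b^1}\le C\|\mu\|_1.
\]
\end{lem}

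\begin{proof}
The reproducing property gives $\langle v[\delta_y],\phi\rangle_\HH=\A\phi(y)$. By \eqref{eq:embed}, $|\nabla^i\A\phi|\le C\|\phi\|_\HH w$ for $0\le i\le k$. Integration against $\mu$ yields the identity and the first bound. We have $v[\ri]=0$ because $\int\DIV(\ri\phi)\diff x=0$. Finally, $v[\mu](x)$ and $\nabla v[\mu](x)$ are integrals against $\mu$ of functions of the form $\varphi w$, with $\varphi$ bounded and Lipschitz uniformly in $x$.
\end{proof}

The velocity $v_t$ of a measure solution is therefore bounded in $C^1_b$, locally uniformly in time. Hence it has a flow $X_t$ of diffeomorphisms, and $\rho_t=X_t^\#\rho_0$ by \cite[Proposition 8.1.8]{AGS}. For our examples we need the following existence statement, proved in Appendix \ref{app:ex}.

\begin{lem}\label{lem:ex}
If Assumption \ref{ass:gen} holds and $K\in C^4$, then every probability measure with $\|\rho_0\|_0<\infty$ is the initial value of a measure solution.
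\end{lem}

\section{The entropy estimate (proofs of Theorems \ref{thm:ent} and \ref{thm:main})}\label{sec:ent}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Let $f_t=\diff\sigma_t/\diff\ri$. By Liouville's formula, the time derivative of $\log(\ri(X_t)\det\nabla X_t)$ is $(\A v_t)(X_t)$. The change of variables formula therefore gives, for $\sigma_0$-a.e.\ $x$,
\[
\log f_t(X_t(x))=\log f_0(x)-\int_0^t(\A v_s)(X_s(x))\diff s.
\]
By \eqref{eq:w} the integrand is bounded by $C(t)w(x)$, and $w\in L^1(\sigma_0)$ by \eqref{eq:pinsker}. Integrating against $\sigma_0$ and using Lemma \ref{lem:v}, we get \eqref{eq:ent1}. Since $v[\rho_s-\sigma_s]=v_s-v[\sigma_s]$, polarization gives \eqref{eq:ent2}.
\end{proof}

\begin{lem}\label{lem:push}
Let $k\ge1$ and suppose that $\int_0^t\|v_s\|_{C_b^k}\diff s\le1$. Then $\|X_t^\#\mu\|_l\le C\|\mu\|_l$ for $0\le l\le k$, with $C=C(k,V)$.
\end{lem}

\begin{proof}
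We have $|X_t(x)-x|\le1$, and Gr\"onwall's inequality gives $|\nabla^iX_t|\le C$ successively for $i=1,\dots,k$. If $|\nabla^i\psi|\le w$ for $i\le l$, the chain rule and \eqref{eq:w} yield $|\nabla^i(\psi\circ X_t)|\le Cw$ for $i\le l$.
\end{proof}

We now combine the two estimates. The freedom in $\sigma_0$ and $k$ will be used in Section \ref{sec:part}.

\begin{lem}\label{lem:boot}
In the setting of Theorem \ref{thm:ent}, let $k\ge1$ be admissible, and put $\nu_t=\rho_t-\sigma_t$ and $\eta=\|\nu_0\|_k$. There are $C,c>0$, depending only on $K,V,k$, such that $t\,(H(0)+\eta)\le c$ implies
\begin{gather*}
\|\nu_t\|_l\le C\|\nu_0\|_l\qquad(0\le l\le k),\\
H(t)+\int_0^t\|v_s\|_\HH^2\diff s\le C\big(H(0)+t\eta^2\big).
\end{gather*}
\end{lem}

\begin{proof}
Let $L(t)=\int_0^t\|v_s\|_{C_b^k}\diff s$. As long as $L(t)\le1$, the first bound follows from Lemma \ref{lem:push}, because $\nu_t=X_t^\#\nu_0$. Then $\|v[\nu_s]\|_\HH\le C\eta$ for $s\le t$ by Lemma \ref{lem:v}, and \eqref{eq:ent2} gives the second bound. For these times, \eqref{eq:embed} and the Cauchy--Schwarz inequality imply
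\[
L(t)^2\le Ct\int_0^t\|v_s\|_\HH^2\diff s\le C\big(tH(0)+t^2\eta^2\big)\le C(c+c^2).
\]
Choose $c$ so that the right-hand side is less than $1$. Then the continuous function $L$ does not reach $1$ in the stated range of times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma_0=\ri$ and $\nu_t=\rho_t-\sigma_t$, so that $H(0)=0$ and $\|\nu_0\|_1\le C\eps$. By \eqref{eq:pinsker},
\begin{equation}\label{eq:split}
\|\rho_t-\ri\|_1\le\|\nu_t\|_1+C\big(\sqrt{H(t)}+H(t)\big).
\end{equation}

\underline{Part (i).} Lemma \ref{lem:boot} with $k=1$ bounds the right-hand side by $C(\eps+\sqrt t\,\eps+t\eps^2)$, and $t\eps^2\le c\,\eps$.

\underline{Part (ii).} As long as $L(t)=\int_0^t\|v_s\|_{C^1_b}\diff s\le1$, Lemmas \ref{lem:v} and \ref{lem:push} give $\|\nu_s\|_1+\|v[\nu_s]\|_{C^1_b}\le C\eps$ for $s\le t$. Therefore
\[
|\langle v[\sigma_s],v[\nu_s]\rangle_\HH|=\Big|\int\A v[\nu_s]\diff(\sigma_s-\ri)\Big|\le C\eps\big(\sqrt{H(s)}+H(s)\big).
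\]
With $\bar H=\max_{[0,t]}H$, identity \eqref{eq:ent1} yields
\[
\bar H+\int_0^t\|v[\sigma_s]\|_\HH^2\diff s\le C\eps t\big(\sqrt{\bar H}+\bar H\big).
\]
Since $\eps t\le c$ is small, both sides are at most $C\eps^2t^2$. It follows that $L(t)\le C\eps(t+t^{3/2})<1$ for small $c$. We conclude by continuity and \eqref{eq:split}.
\end{proof}

\section{Instability by stirring (proof of Theorem \ref{thm:time})}\label{sec:time}

In this section $d\ge3$ and $V=\langle x\rangle+\sin\langle x\rangle$. All derivatives of $V$ of positive order are bounded. We write $B_R$ for the ball of radius $R$ about the origin and $e_1,\dots,e_d$ for the standard basis.

\subsection{The stirring field}
We need a flow that preserves $\ri$ and stretches many short curves without bending them. Put
\[
\mathcal D=(-5,5)\times\mathcal D',\qquad\mathcal D'=(-5,5)\times(\R/\mathbb Z)\times(-2,2)^{d-3}.
\]

\begin{lem}\label{lem:horse}
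There are $c_0>0$ and a smooth embedding $\Theta:\overline{\mathcal D}\to B_1$ that pushes $c_0$ times Lebesgue measure to the restriction of $\ri$ to its image, with the following property. For each $a\in(0,\frac12)$ there are an odd field $b\in C_c^\infty(B_1;\R^d)$ with $\A b=0$ and flow $\Phi_s$, and sets $\Omega_n$, $n\ge1$, of measure $(2a)^n/4$ in a fixed compact subset of $\mathcal D'$, such that the curves
\[
\Gamma_s^\omega(z)=\Phi_{s-n}(\Theta(z,\omega)),\qquad z\in[0,1],\quad\omega\in\Omega_n,\quad s\in[0,n],
\]
satisfy $|\partial_z\Gamma^\omega_0|\le Ca^n$ and $\|\Gamma_s^\omega\|_{C^k}\le C_k$ for every $k$. The constants do not depend on $n,s,\omega$.
\end{lem}

The proof is in Appendix \ref{app:horse}. For each $j\ge1$ we fix $a_j\in(0,\frac12)$ with
\begin{equation}\label{eq:aj}
(2a_j)^2>a_j^{1/j},
\end{equation}
and we let $b^j=(b^j_1,\dots,b^j_d)$ be the corresponding field.

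\subsection{The kernel}
For an odd function $f\in C_c^\infty(B_1)$, put $[f]_y(x)=f(x-y)-f(x+y)$. This function is even, and its Fourier transform is bounded in modulus by $2|\hat f|$. Fix odd functions $f_i\in C_c^\infty(B_1)$ with $f_i(x)=x_i$ near the origin. We define
\begin{equation}\label{eq:K}
K=1+G+\sum_{j\ge1}g_j\sum_{i=1}^d\Big([b^j_i]_{R_je_i}-[f_i]_{2R_je_i}\Big),
\end{equation}
where $R_1\ge10$ and $R_{j+1}\ge10R_j$. The function $G$ and the numbers $g_j$ are chosen first, independently of the radii.

Take $g_j>0$ with $\sum_jg_j(1+\|b^j\|_{C^j})<\infty$. Then
\[
\Lambda(\xi)=2\sum_{j,i}g_j\big(|\hat b^j_i(\xi)|+|\hat f_i(\xi)|\big)
\]
is bounded and decays faster than every power. Put $\Lambda_l=e^{-l}+\sup_{|\xi|\ge l-1}\Lambda(\xi)$, and define $G$ by
\[
\hat G(\xi)=3\sum_{l\ge1}\Lambda_le^{-|\xi|^2/l^2}.
\]
The term with $l-1\le|\xi|<l$ shows that $\hat G>\Lambda$. As a mixture of Gaussians with rapidly decreasing coefficients, $G$ is smooth and positive, and $|\nabla^kG(x)|\le C_ke^{-|x|}$ for all $k\ge0$.

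Now multiply $G$ and all $g_j$ by one small constant, so that $G(0)\le1$, $g_j\le1$ and $2\sum_{j,i}g_j(\|b_i^j\|_{L^\infty}+\|f_i\|_{L^\infty})\le1$. Then add a multiple of $e^{-|x|^2}$ to $G$ so that $G(0)=1$.

For any choice of the radii, $K$ is even and positive, and $K-1$ is integrable with positive Fourier transform. Each norm $\|K\|_{C_b^k}$ is bounded independently of the radii, and hence so are the constants in \eqref{eq:embed}.

The radial derivative of $V$ at radius $R$ is $(1+\cos\langle R\rangle)R/\langle R\rangle$. Given a large integer $n_j$, we can therefore pick
\begin{equation}\label{eq:R}
R_j\in[n_j^2,n_j^2+7]\quad\text{such that}\quad\nabla V(\pm R_je_i)=\pm g_je_i.
\end{equation}
We shall construct the $j$-th solution whenever $n_j$ exceeds a threshold that does not depend on the other radii. The $n_j$ can then be chosen successively.

From now on we fix $j$ and omit it. Constants $C,c$ may depend on $j$, but not on $n$, on the radii, or on the integer $k$ chosen below. Constants $C_k$ may also depend on $k$. We set
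\[
m=a^n,\qquad M=(2a)^{-n},\qquad\gamma=2mg^2,\qquad T=n/\gamma,\qquad\tau=e^{-R/16},
\]
and note that
\begin{equation}\label{eq:scales}
mT\le Cn,\qquad T\le Ce^{Cn},\qquad\tau\le C_kM^{-2k}.
\end{equation}
The kernel is designed so that $2d$ distant atoms are almost at rest and generate the field $\gamma b$ in the bulk.

\begin{lem}\label{lem:F}
Let $\lambda_0=m\sum_{i=1}^d(\delta_{Re_i}+\delta_{-Re_i})$ and $F=v[\lambda_0]$. Then
\[
\|F\|_\HH\le Cm,\qquad\|F-\gamma b\|_{C^k(B_{R/4})}\le C_k\tau,\qquad|F(\pm Re_i)|\le C\tau.
\]
\end{lem}

\begin{proof}
The first bound holds because $\|\A\phi\|_{L^\infty}\le C\|\phi\|_\HH$. By \eqref{eq:R},
\[
F(x)=-m\sum_{i}\sum_\pm\big(\nabla K(x\mp Re_i)\pm gK(x\mp Re_i)e_i\big),
\]
and the constant $1$ in \eqref{eq:K} cancels in this sum. For $|x|\le R/4$, the separation of the supports in \eqref{eq:K} gives
\[
K(x\mp Re_i)=1+G(x\mp Re_i)\mp g\,b_i(x).
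\]
The terms with $\nabla b_i$ cancel, those with $b_i$ add up to $2mg^2b(x)$, and those with $G$ are $O(\tau)$ in every $C^k$.

At $x=Re_i$, all remaining terms are $O(\tau)$ except two. The atom at $Re_i$ contributes $-mgG(0)e_i=-mge_i$, and the atom at $-Re_i$ contributes $mg\nabla f_i(0)=mge_i$. These cancel. Finally, $F$ is odd.
\end{proof}

\subsection{The unstable solutions}
\begin{proof}[Proof of Theorem \ref{thm:time}]
\underline{The initial datum.} Fix a nonzero $\chi\in C_c^\infty(0,1)$, symmetric about $\frac12$, with $0\le\chi\le1$. The function $\theta(z)=\chi(z)\sin(M(z-\frac12))$ has zero mean. Define a signed measure $\nu_0$ by
\[
\int\psi\diff\nu_0=\frac{c_0}2\int_{\Omega_n}\int_0^1\psi(\Gamma_0^\omega(z))\,\theta(z)\diff z\diff\omega.
\]
It has total mass zero, and $\|\nu_0\|_1\le Ca^n$ by Lemma \ref{lem:horse}. Since $\Phi_{-n}$ preserves $\ri$, we also have $|\nu_0|\le\ri/2$. For large $n$ we have $\beta:=1-2dm\ge\frac12$, and so
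\[
\rho_0=\beta\ri+\nu_0+\lambda_0
\]
is a probability measure. It satisfies
\begin{equation}\label{eq:eps}
0<\eps\le CmR\le Cn^2a^n.
\end{equation}

Let $\rho_t$ be a solution with this datum, and let $X_t$ be its flow. Denote by $\sigma_t,\nu_t,\lambda_t$ the push-forwards of $\ri,\nu_0,\lambda_0$, and put $H(t)=\KL(\sigma_t|\ri)$. The deviation of the velocity from $F$ is
\[
E_t:=v_t-F=\beta v[\sigma_t]+r_t,\qquad r_t:=v[\nu_t]+v[\lambda_t-\lambda_0].
\]
We follow the three continuous quantities
\begin{gather*}
\ell(t)=\int_0^t\|E_s\|_\HH\diff s,\qquad Y(t)=\sum_{y\in\operatorname{supp}\lambda_0}|X_t(y)-y|^2,\\
D(t)=\sup_{\omega\in\Omega_n}\|X_t\circ\Gamma_0^\omega-\Gamma^\omega_{\gamma t}\|_{C^k}.
\end{gather*}
They vanish at $t=0$. Let $[0,T^*]$ be the largest interval in $[0,T]$ on which $\ell\le1$ and $D\le1$. The next four estimates are made on this interval.

\smallskip
\underline{Estimate on $r_t$.} The curves $X_t\circ\Gamma_0^\omega$ have $C^k$ norm at most $C_k$. If $\|\phi\|_\HH\le1$, the same is true of the functions $(\A\phi)\circ X_t\circ\Gamma_0^\omega$. Integrating by parts $k$ times in $z$, we obtain $|\int\A\phi\diff\nu_t|\le C_kM^{-k}$. Moreover, $\A\phi$ has Lipschitz constant at most $C$. Hence
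\begin{equation}\label{eq:r}
\|r_t\|_\HH^2\le C_kM^{-2k}+Cm^2Y(t).
\end{equation}

\underline{Estimate on the bulk.} For large $n$ we have $|X_t(x)-x|\le C(mT+1)\le Cn\le R/8$. Thus $\sigma_t(\R^d\setminus B_{R/4})\le\ri(\R^d\setminus B_{R/8})\le C\tau$. By Lemma \ref{lem:F} and $\A b=0$, we have $|\A F|\le C\tau$ on $B_{R/4}$ and $|\A F|\le C$ everywhere. It follows that $|\langle v[\sigma_t],F\rangle_\HH|\le C\tau$. Also,
\[
2\langle\beta v[\sigma_t],E_t\rangle_\HH=2\langle E_t-r_t,E_t\rangle_\HH\ge\|E_t\|_\HH^2-\|r_t\|_\HH^2.
\]
We multiply \eqref{eq:ent1} by $2\beta\ge1$ and use \eqref{eq:r} and \eqref{eq:scales}. This gives
\begin{equation}\label{eq:bulk}
H(t)+\int_0^t\|E_s\|_\HH^2\diff s\le C_kTM^{-2k}+Cm^2\int_0^tY\diff s.
\end{equation}

\underline{Estimate on the atoms.} By Lemma \ref{lem:F} and Young's inequality,
\[
Y'\le C\sqrt Y\big(\tau+m\sqrt Y+\|E_t\|_\HH\big)\le CmY+m^{-1}\big(\tau^2+\|E_t\|_\HH^2\big).
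\]
Combined with \eqref{eq:bulk}, this shows that $U(t)=mY(t)+H(t)+\int_0^t\|E_s\|_\HH^2\diff s$ satisfies
\[
U(t)\le C_kTM^{-2k}+Cm\int_0^tU\diff s.
\]
Since $\ell^2\le TU$, Gr\"onwall's inequality and \eqref{eq:scales} yield
\begin{equation}\label{eq:ell}
\sqrt{H(t)}+\ell(t)\le C_ke^{Cn}M^{-k}.
\end{equation}

\underline{Estimate on the curves.} The curves $Z=X_t\circ\Gamma_0^\omega$ and $\bar Z=\Gamma_{\gamma t}^\omega$ lie in $B_2$, have $C^k$ norm at most $C_k$, and satisfy
\[
\partial_t(Z-\bar Z)=\gamma\big(b(Z)-b(\bar Z)\big)+(F-\gamma b+E_t)(Z).
\]
Let $D_i=\sup_{\omega,z}|\partial_z^i(Z-\bar Z)|$ for $0\le i\le k$. For $i\ge1$, the expression $\partial_z^i(b(Z)-b(\bar Z))$ is the sum of $\nabla b(Z)\partial_z^i(Z-\bar Z)$ and terms bounded by $C_k\sum_{l<i}D_l$. With $B=\|\nabla b\|_{L^\infty}$, we therefore have, for $0\le i\le k$,
\[
D_i(t)\le\int_0^t\Big(\gamma BD_i+C_k\gamma\sum_{l<i}D_l\Big)\diff s+C_k\big(T\tau+\ell(T^*)\big).
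\]
Induction on $i$ gives $D_i(t)\le C_k(1+\gamma t)^ie^{B\gamma t}(T\tau+\ell(T^*))$. The exponential rate here does not depend on $k$. Since $\gamma t\le n$ and $(1+n)^k\le C_ke^n$, we deduce from \eqref{eq:ell} that
\[
\sqrt{H(t)}+\ell(t)+D(t)\le C_ke^{Cn}M^{-k}.
\]
Because $M=(2a)^{-n}$, we can now fix $k$, independently of $n$, so that $e^{Cn}M^{-k}\le M^{-3}$. For large $n$ this forces $T^*=T$, and
\begin{equation}\label{eq:final}
\sqrt{H(T)}+D(T)\le C_kM^{-3}.
\end{equation}

\underline{Conclusion.} Let $\zeta\in C_c^\infty(\mathcal D')$ be equal to $1$ on all the sets $\Omega_n$. Define $\psi\in C_c^\infty(B_1)$ by $\psi(\Theta(z,\omega))=\theta(z)\zeta(\omega)$, and $\psi=0$ elsewhere. Then $|\psi|\le C$ and $|\nabla\psi|\le CM$. Since $\Gamma_n^\omega(z)=\Theta(z,\omega)$, for large $n$ we have
\[
\int\psi\diff\nu_T\ge\frac{c_0}2|\Omega_n|\int_0^1\theta^2\diff z-CMD(T)\ge cM^{-1}.
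\]
By \eqref{eq:pinsker} and \eqref{eq:final}, the other parts of $\rho_T-\ri$ contribute at most $C_kM^{-3}+Cm=o(M^{-1})$. Thus
\[
\|\rho_T-\ri\|_{\BLV}\ge cM^{-2}=c(2a)^{2n}.
\]
By \eqref{eq:aj} and \eqref{eq:eps}, this exceeds $\eps^{1/j}$ for large $n$. Finally, \eqref{eq:eps} gives $T\le Cn^3/\eps$ and $|\log\eps|\ge n/2$. Hence $T\le\eps^{-1}|\log\eps|^4$ and $\eps\le1/j$ for large $n$.
\end{proof}

\section{Growth of the linearized flow (proof of Theorem \ref{thm:growth})}\label{sec:growth}

Here $\hat K$ is a multiple of $(1-|\xi|)_+$, and $\|\phi\|_\HH^2$ is a multiple of $\int|\hat\phi|^2/\hat K$. The operator $\A:\HH\to L^2(\ri)$ is bounded, so $\mathcal L=\A\A^*$ is bounded, self-adjoint and nonnegative on $L^2(\ri)$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\ri)$.

Let $h_n$ be the orthonormal Hermite polynomials. We use the classical formulas
\begin{gather*}
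h_n'=\sqrt n\,h_{n-1},\qquad\A h_{n-1}=-\sqrt n\,h_n,\qquad\int x^2h_n^2\diff\ri=2n+1,\\
\widehat{h_n\ri}(\xi)=\frac{(-i\xi)^ne^{-\xi^2/2}}{\sqrt{n!}},\qquad|h_n(x)|\le\frac{C^n(|x|+\sqrt n)^n}{\sqrt{n!}}.
\end{gather*}
The last one follows from $\sqrt{n!}\,h_n(x)=\int(x+iy)^n\diff\ri(y)$.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Suppose that such a constant exists.

\underline{Linearization.} Let $\psi\in C_c^\infty(\R)$. We have
\begin{equation}\label{eq:duh}
\psi_s:=e^{-s\mathcal L}\psi=\psi-\A\int_0^s\A^*\psi_r\diff r,
\end{equation}
so $\psi_s$ and its spatial derivatives are $O(1+|x|)$, locally uniformly in $s$. For a measure solution, put $\mu_s=\rho_s-\ri$. By Lemma \ref{lem:v},
\[
\int\mathcal L\psi_{t-s}\diff\mu_s=(\psi_{t-s},\A v_s)=-\int\psi_{t-s}'v_s\diff\ri.
\]
For fixed $t$ and $\eps\to0$, Theorem \ref{thm:main} therefore gives
\[
\frac{\diff}{\diff s}\int\psi_{t-s}\diff\mu_s=\int\psi'_{t-s}v_s\diff\mu_s=O(\|\mu_s\|_1^2)=O(\eps^2).
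\]
Apply this to $\rho_0=\ri+\kappa\mu$, where $\mu$ is a bounded, compactly supported function with zero mean, and let $\kappa\to0$. The assumed bound yields
\begin{equation}\label{eq:lin}
\Big|\int(\psi-e^{-t\mathcal L}\psi)\diff\mu\Big|\le C(1+t)^\alpha\|\psi\|_{C^1_b}\|\mu\|_0.
\end{equation}
By density, \eqref{eq:lin} holds for all $\mu\in L^1(w\diff x)$ with zero mean.

\underline{Choice of $\mu$.} Fix an even $\zeta\in C_c^\infty(-3,3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2,2]$. For $n\ge1$, define $\mu$ by $\hat\mu=\zeta\,\widehat{h_n\ri}$. It is a real Schwartz function with zero mean, and
\[
\|\mu\|_0\le C\|\hat\mu\|_{H^3}\le C^n/\sqrt{n!}.
\]
The Fourier transform of $v[\mu]$ is $-i\hat K(\xi\hat\mu+\hat\mu')$, and $\hat K$ is supported in $[-1,1]$. Hence $v[\mu]=v[h_n\ri]$. By \eqref{eq:duh}, the integrand in \eqref{eq:lin} belongs to $\A\HH$. Lemma \ref{lem:v} thus turns \eqref{eq:lin} into
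\begin{equation}\label{eq:lin2}
|(\psi-e^{-t\mathcal L}\psi,h_n)|\le C^n(1+t)^\alpha\|\psi\|_{C_b^1}/\sqrt{n!}.
\end{equation}

\underline{Choice of $\psi$ and $t$.} Put
\[
S(x)=\Big(\frac{\sin(x/2n)}{x/2n}\Big)^n,\qquad\phi=h_{n-1}S,\qquad u=-\A\phi=\sqrt n\,h_nS-h_{n-1}S'.
\]
Then $|S|,|S'|\le1$, $S\ge1-x^2/(24n)$, and $|S|\le(3n/(n+|x|))^n$. The spectrum of $\phi$ lies in $[-\frac12,\frac12]$, so
\[
\|\phi\|_\HH\le C\|\phi\|_{L^2(\R)}\le C^nn^n/\sqrt{n!}\le C^n\sqrt{n!}.
\]
Furthermore,
\[
(u,h_n)=\sqrt n\int h_{n-1}^2S\diff\ri\ge\tfrac{11}{12}\sqrt n,\qquad\int x^2u^2\diff\ri\le Cn^2.
\]
Let $\psi(x)=u(x)\zeta(x/(B\sqrt n))$. For a large constant $B$, independent of $n$, we have $\|u-\psi\|_{L^2(\ri)}\le\sqrt n/4$. The pointwise bound on the Hermite polynomials gives $\|\psi\|_{C^1_b}\le C^n$.

Take $t=\|\phi\|_\HH^2\le C^nn!$. The spectral theorem gives $\|1-e^{-t\mathcal L}\|\le1$ and $\|e^{-t\mathcal L}\A\|^2=\|\mathcal Le^{-2t\mathcal L}\|\le1/t$. In particular, $\|e^{-t\mathcal L}u\|_{L^2(\ri)}\le1$. Inserting these bounds in \eqref{eq:lin2}, we find
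\[
\tfrac23\sqrt n-1\le(\psi-e^{-t\mathcal L}\psi,h_n)\le C^n(n!)^{\alpha-1/2}.
\]
This is false for large $n$.
\end{proof}

\section{Estimates for particles (proofs of Theorems \ref{thm:iid} and \ref{thm:line})}\label{sec:part}

In both proofs we adapt the auxiliary density $\sigma_0$ to the particles.

\subsection{Independent particles}
Put $T=N^{1-\delta}$ and $q=d+d/p$, and define $r$ by $r^{-q-5}=N^\delta$. Fix an integer $k\ge(q+5)/\delta$, so that $r^k\le1/N\le r^4/T$. Constants may depend on $k$, and $N$ is large.

Let $\mathcal Q$ be the family of cubes of a grid of side $r$ that meet $\{w\le1/r\}$. It has at most $Cr^{-q}$ members. On each of them $w\le C/r$, so $V$ has oscillation at most $C$ and $\ri$ is comparable to a constant. The rest of the space is negligible, since
\begin{equation}\label{eq:tail}
\int_{\{w>1/r\}}e^{w/4}\diff\ri\le Ce^{-1/(4r)}.
\end{equation}
The next lemma uses local matching of moments, a classical device in quadrature.

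\begin{lem}\label{lem:match}
With probability tending to one, there is a probability measure $\sigma_0$ such that
\[
\KL(\sigma_0|\ri)\le Cr^4/T,\qquad\|\rho_0^N-\sigma_0\|_k\le Cr^3/T.
\]
\end{lem}

\begin{proof}
For $Q\in\mathcal Q$, let $P_Q$ be the polynomial of degree less than $k$ such that $\int_QPP_Q\diff\ri=\int_QP\diff\rho_0^N$ for all polynomials $P$ of degree less than $k$. Put
\[
\chi_Q=\int_Q(P_Q-1)^2\diff\ri,\qquad\chi=\sum_Q\chi_Q.
\]
In an orthonormal basis of these polynomials in $L^2(Q,\ri)$, each coefficient of $P_Q-1$ has mean zero and variance at most $1/N$. So $\mathbb E\chi\le Cr^{-q}/N=Cr^5/T$. By Markov's inequality and \eqref{eq:tail}, with probability tending to one, $\chi\le r^4/T$ and all particles lie in the cubes of $\mathcal Q$. We work on this event.

Call $Q$ good if $P_Q\ge0$ on $Q$, and bad otherwise. Let $f=P_Q$ on good cubes, $f=\rho_0^N(Q)/\ri(Q)$ on bad cubes, and $f=0$ elsewhere. Then $\sigma_0=f\ri$ is a probability measure. On a bad cube $f$ is the mean of $P_Q$, so Jensen's inequality gives
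\[
\KL(\sigma_0|\ri)\le\int(f-1)^2\diff\ri\le\chi+\ri(\{w>1/r\})\le Cr^4/T.
\]
On a bad cube $\sup_Q|P_Q-1|>1$, and the equivalence of norms on polynomials gives $\ri(Q)\le C\chi_Q$. Hence
\[
\sigma_0(Q)=\rho_0^N(Q)\le\ri(Q)+(\ri(Q)\chi_Q)^{1/2}\le C\chi_Q.
\]
On a good cube, $\rho_0^N-\sigma_0$ annihilates the Taylor polynomial of order $k-1$ of any test function. Since $w\le C/r$ on the cubes, we obtain $\|\rho_0^N-\sigma_0\|_k\le Cr^{-1}(\chi+r^k)\le Cr^3/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
\underline{Stability.} With $\sigma_0$ from Lemma \ref{lem:match}, Lemma \ref{lem:boot} applies on $[0,T]$ and gives
\begin{equation}\label{eq:iid}
H(t)+\int_0^t\|v_s\|_\HH^2\diff s\le\frac{Cr^4}T,\qquad\|\nu_t\|_k\le\frac{Cr^3}T,\qquad\|\nu_t\|_1\le C\|\nu_0\|_1.
\end{equation}
By \eqref{eq:pinsker}, $\|\sigma_t-\ri\|_0\le Cr^2/\sqrt T$ on $[0,T]$. Using this at times $0$ and $t$, we get the first estimate of the theorem. By Lemma \ref{lem:v} we also get
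\begin{equation}\label{eq:iid2}
\|v_t\|_\HH^2\le Cr^4/T.
\end{equation}

\underline{Almost monotonicity of the discrepancy.} The field $v_t=\frac1N\sum_iv[\delta_{x_i(t)}]$ is differentiable in $\HH$, and
\[
\frac12\frac{\diff}{\diff t}\|v_t\|_\HH^2=\int v_t\cdot\nabla\A v_t\diff\rho_t^N.
\]
Fix $t$ with $v_t\ne0$, and put $\phi=v_t/\|v_t\|_\HH$, $u=\A\phi$ and $g=\phi\cdot\nabla u$. The right-hand side equals $\|v_t\|_\HH^2\int g\diff\rho^N_t$. The derivatives of $u$ and $g$ of orders $0$ to $k$ are bounded by $Cw$. Integration by parts gives $\int g\diff\ri=-\int u^2\diff\ri$.

We use the entropy inequality $\int\varphi\diff\sigma_t\le H(t)+\log\int e^\varphi\diff\ri$ with $\varphi=r^3g$. Since $\log y\le y-1$ and $e^y\le1+y+y^2e^{|y|}$, it gives
\[
\int g\diff\sigma_t\le\frac{H(t)}{r^3}-\int u^2\diff\ri+Cr^3\int|\nabla u|^2e^{Cr^3w}\diff\ri.
\]
On each $Q\in\mathcal Q$ the exponential factor is bounded, and we have the standard interpolation inequality
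\[
\int_Q|\nabla u|^2\diff x\le Cr^{-2}\int_Qu^2\diff x+Cr^{2k-2}\int_Q|\nabla^ku|^2\diff x.
\]
As $\ri$ is comparable to a constant on $Q$, we may replace $\diff x$ by $\diff\ri$. Summing over the cubes and using \eqref{eq:tail} outside them, we arrive at
\[
\int g\diff\rho_t^N\le C\|\nu_t\|_k+\frac{H(t)}{r^3}-(1-Cr)\int u^2\diff\ri+Cr^{2k+1}\le\frac{Cr}T\le\frac1T.
\]
Thus $\|v_t\|_\HH^2\le e^2\|v_s\|_\HH^2$ for $0\le s\le t\le T$. Integrating in $s$ and using \eqref{eq:iid} and \eqref{eq:iid2}, we obtain $(1+t)\|v_t\|_\HH^2\le Cr^4/T\le1/T$. This is the second estimate.
\end{proof}

\subsection{Particles on the line}
Below, the exponent $A$ may change from line to line.

\begin{lem}\label{lem:conf}
In the setting of Theorem \ref{thm:line}, $\max_i|x_i(t)|\le CR^A$ for all $t\ge0$.
\end{lem}

\begin{proof}
Let $\kappa>0$ be a small constant. Choose $B$ so large that $(1+|z|)K(z)\le\kappa/N$ for $|z|\ge\Lambda:=B\log N$. Suppose that at some time $x:=\max_j|x_j|\ge C(\log N)^A$, with $C$ and $A$ large. By the symmetry of the assumptions we may suppose that $x=x_i$. We examine the terms of the sum in \eqref{eq:ODE} for $N\dot x_i$.

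If $|x-x_j|\le\Lambda$, then $x_j\ge x/2$, and the $j$-th term is at most
\[
K(x-x_j)\big(C(1+\Lambda)-V'(x_j)\big)\le0.
\]
The term $j=i$ equals $-K(0)V'(x)\le-cx^{p-1}$. Since $|x_j|\le x$, the terms with $|x-x_j|>\Lambda$ add up to at most $C\kappa x^{p-1}$. For small $\kappa$ we get $\dot x_i<0$. Hence $\max_j|x_j|$ never exceeds the larger of its initial value and $C(\log N)^A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\sigma_0$ be proportional to $\ri$ on each interval $(x_i(0),x_{i+1}(0))$ and give it mass $1/(N-1)$. Then $H(0)=H_0$. The flow $X_t$ is increasing, so $\sigma_t$ gives the same mass to $(x_i(t),x_{i+1}(t))$ at all times.

The distribution functions of $\rho^N_t$ and $\sigma_t$ therefore differ by at most $1/(N-1)$, and they agree outside $[x_1(t),x_N(t)]$. Integration by parts and Lemma \ref{lem:conf} give
\[
\|\rho_t^N-\sigma_t\|_1\le\frac1{N-1}\int_{x_1(t)}^{x_N(t)}w\diff x\le\frac{CR^A}N\qquad\text{for all }t\ge0.
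\]
By \eqref{eq:ent2} and Lemma \ref{lem:v},
\[
2H(t)+\int_0^t\KSD(\rho_s^N)^2\diff s\le2H_0+\frac{CR^At}{N^2}.
\]
This contains the second estimate. For the first, note that $\|\sigma_t-\ri\|_0\le CR^A\sqrt{H(t)}$. This follows from \eqref{eq:pinsker} if $H(t)\le1$, and from Lemma \ref{lem:conf} otherwise. The triangle inequality finishes the proof.
\end{proof}

\appendix

\section{Existence of measure solutions}\label{app:ex}

\begin{proof}[Proof of Lemma \ref{lem:ex}]
We follow the scheme of \cite{LLN}. For $u\in C([0,t_0];\HH)$ with flow $X^u$, let $(\mathcal Tu)_t=v[(X^u_t)^\#\rho_0]$. By Lemma \ref{lem:v} and \eqref{eq:w},
\[
\|v[\delta_x]\|_\HH\le Cw(x),\qquad\|v[\delta_x]-v[\delta_y]\|_\HH\le Cw(x)|x-y|\quad\text{for }|x-y|\le1.
\]
Consider the ball of radius $2C\|\rho_0\|_0$ in $C([0,t_0];\HH)$. If $t_0\|\rho_0\|_0$ is small, its elements satisfy $w\circ X^u_t\le2w$ and $|X_t^u-X_t^{u'}|\le Ct_0\sup_s\|u_s-u'_s\|_\HH$. So $\mathcal T$ is a contraction of this ball, and its fixed point gives a solution on $[0,t_0]$. Since $K$ is positive-definite,
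\[
\frac{\diff}{\diff t}\int w\diff\rho_t\le-\iint\nabla V(x)\cdot\nabla K(x-y)\diff\rho_t(x)\diff\rho_t(y)\le C\int w\diff\rho_t.
\]
The construction can therefore be repeated up to any time.
\end{proof}

\section{A suspended horseshoe}\label{app:horse}

\begin{proof}[Proof of Lemma \ref{lem:horse}]
We write points of $\mathcal D'$ as $\omega=(y,\vartheta,\eta)$. The variable $\eta$ is absent if $d=3$.

\underline{The embedding.} The map
\[
(z,y,\vartheta,\eta)\mapsto\big(z,\sqrt{y+10}\cos2\pi\vartheta,\sqrt{y+10}\sin2\pi\vartheta,\eta\big)
\]
embeds $\overline{\mathcal D}$ in $\R^d$ with constant Jacobian. The map
\[
\Xi(x)=\Big(\int_0^{x_1}\ri(s,x_2,\dots,x_d)\diff s,\,x_2,\dots,x_d\Big)
\]
is a diffeomorphism onto its image, with Jacobian $\ri$. Compose the first map with a dilation and a translation that take its image into $\Xi(B_1\cap\{x_1>0\})$, and then with $\Xi^{-1}$. This defines $\Theta$.

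\underline{The planar map.} Consider the rectangles $S_0=[0,a]\times[0,1]$ and $S_1=[1-a,1]\times[0,1]$ in the $(z,y)$-plane. First translate $S_1$ to the right by $2$. Next apply the linear flow $\mathrm{diag}(e^s,e^{-s})$ to each rectangle, about its lower left corner, until it has size $1\times a$. Finally raise the second rectangle by $1-a$ and slide it left onto $[0,1]\times[1-a,1]$.

As $a<\frac12$, the rectangles remain disjoint throughout. Each motion is Hamiltonian. We cut off the Hamiltonians near the moving rectangles and reparametrize time. This gives a smooth $1$-periodic Hamiltonian $h(\vartheta,z,y)$, compactly supported in $(z,y)\in(-5,5)^2$ and vanishing for $\vartheta\in[-\frac14,0]$, whose period map satisfies
\[
\Psi(z,y)=\Big(\frac{z-i(1-a)}a,\ ay+i(1-a)\Big)\quad\text{on }S_i,\quad i=0,1.
\]

\underline{The field.} Let $\zeta_1\in C_c^\infty((-5,5)^2)$ equal $1$ on a square containing $[0,1]^2$ and the spatial support of $h$. Let $\zeta_2\in C_c^\infty((-2,2)^{d-3})$ equal $1$ on $[0,1]^{d-3}$. The field
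\[
\tilde b=\zeta_2(\eta)\,\big(\partial_yh,\,-\partial_zh,\,\zeta_1(z,y),\,0\big)
\]
is divergence-free and compactly supported in $\mathcal D$. Its image under $\Theta$ is supported in $\{x_1>0\}$ and preserves $\ri$. Let $b$ be the odd extension of this image. Since $\ri$ is even, $\A b=0$.

\underline{The curves.} Let $\mathcal C_0=[0,1]$ and $\mathcal C_{l+1}=a\mathcal C_l\cup(a\mathcal C_l+1-a)$. The set $\Omega_n=\mathcal C_n\times[-\frac14,0]\times[0,1]^{d-3}$ has measure $(2a)^n/4$. For $l\ge1$, the flow of $\tilde b$ at time $-1$ acts on $[0,1]\times\Omega_l$ as $\Psi^{-1}$ in $(z,y)$, and it fixes $(\vartheta,\eta)$. Moreover, $\Psi^{-1}$ maps each horizontal segment in $[0,1]\times\mathcal C_l$ affinely onto a horizontal segment in $[0,1]\times\mathcal C_{l-1}$, shortening it by the factor $a$. Hence, for $l=0,\dots,n$,
\[
\Gamma^\omega_{n-l}(z)=\Theta(z_l+a^lz,\omega_l),
\]
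with $z_l$ and $\omega_l$ independent of $z$. This proves both bounds at integer times. At the other times they follow because the maps $\Phi_s$, $0\le s\le1$, are bounded in every $C^k(B_1)$.
\end{proof}

\end{document}
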